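\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\mqq}{\langle m_q\bar qq\rangle}

\begin{document}

\title{{\sf H\"older Inequalities and a Model-Independent Isospin Splitting of the Quark Scalar Channels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
QCD sum-rule studies of the non-strange ($n\bar n$) scalar mesons obtain the splitting of the $I=0$ and $I=1$ channels from an instanton model. We show that the splitting and its sign follow from a nonzero quark condensate, with no model of the vacuum. A H\"older inequality for the gauge-field measure is compatible with the renormalization group only if one particular four-quark condensate is strictly positive. To leading order in the light-quark mass, the isoscalar correlator then exceeds the isovector correlator at large $Q^2$ by $C\mqq^2\alpha_s^{1-\nu}/Q^4$, where $C>0$ and $\nu=(\sqrt{241}-7)/(33-2n_f)$. This term vanishes under vacuum saturation, yet it asymptotically dominates direct instantons. It makes the isoscalar Laplace sum-rule mass the smaller one at small Borel parameter, and it makes an isospin-dependent continuum unavoidable. At leading-logarithm accuracy we also obtain an explicit lower bound on its size.
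\end{abstract}

\section{Introduction}\label{intro_sec}
Any classification of the light scalar mesons must explain why the isoscalar and isovector channels differ so strongly. For the non-strange quark currents, perturbation theory treats the two channels alike at leading order in the quark mass. So does the operator product expansion (OPE) in the form normally used in sum-rules \cite{SVZ,EFSS,CP}.

Shi {\it et al.} \cite{Shi}, extending ref.~\cite{EFSS}, generated the difference from a liquid of instantons of fixed size. Using the H\"older inequalities of ref.~\cite{holder}, they found that an isospin-dependent instanton continuum is favoured, and their fits placed the dominant isoscalar about $500\,{\rm MeV}$ below the dominant isovector. Their further conclusion that the $\sigma$ and $a_0(980)$ decouple has been disputed by analyses which find sizeable couplings for these states \cite{Maltman,CP,Mous11}. The splitting itself has fared better: its sign is seen in quenched lattice calculations \cite{IT} and in instanton simulations \cite{SS}. Its explanation, however, continues to rest on models of the vacuum \cite{SS,recent}.

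The closest model-independent results are due to Moussallam \cite{Mous00}. He showed that a flavour-off-diagonal scalar correlator obeys one Weinberg-type sum-rule, and used its non-negativity at zero momentum for equal quark masses. Non-factorizable tensor condensates have been discussed in this connection by Zhitnitsky \cite{Zhit}, and vacuum saturation has long been known not to be preserved by the renormalization group (RG) \cite{SVZ,NT}. None of these observations shows that the leading isospin-dependent term of the OPE has a nonzero coefficient.

In this paper we prove that it does, and we determine its sign and its dependence on $Q^2$. We apply the H\"older inequality to the measure on gauge fields, as in the classic QCD inequalities \cite{ineq}, rather than to the hadronic spectral function. The new step is to require that the inequality survive RG evolution to arbitrarily short distances.

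As in \cite{Shi}, we take $m_u=m_d=m_q$ and work to leading order in $m_q$. Thus an overall factor $m_q^2$ is retained, and its coefficient is evaluated in the two-flavour chiral limit. This limit is taken after the infinite-volume limit and before $Q^2\to\infty$. Our assumptions are the standard ones of QCD inequalities and sum-rules:
\begin{itemize}
\item[(A)] QCD with $\theta=0$ and $2\le n_f\le6$ is the continuum limit of a chirally symmetric regularized theory with a positive measure. Its counterterms are those allowed by symmetry and power counting.
\item[(B)] The RG-improved short-distance expansion is valid. For correlators it holds uniformly in the sector $|\arg Q^2|\le3\pi/4$.
\item[(C)] The condensate $\Sigma=-\langle\bar uu\rangle$ is nonzero in the chiral limit.
\end{itemize}

Section \ref{pos_sec} fixes the sign of the splitting at all spacelike momenta, and Section \ref{ope_sec} derives its OPE. The main result, eq.~(\ref{main}), is obtained in Section \ref{holder_sec}. Consequences for the sum-rules are developed in Section \ref{phen_sec}, whose last two subsections each use one additional hypothesis. Section \ref{conc_sec} contains our conclusions.

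\section{Positivity of the Isospin Splitting}\label{pos_sec}
We use the currents of ref.~\cite{Shi} and their connected Euclidean correlators,
\begin{equation}
J_I=\frac{m_q}{2}\left[\bar uu+(-1)^I\bar dd\right],\qquad
\Pi_I(Q^2)=\int d^4x\,e^{iQ\cdot x}\langle J_I(x)J_I(0)\rangle_c\ ,
\end{equation}
with spectral functions $\rho_I(s)={\rm Im}\,\Pi_I(-s-i0)/\pi$. The symbol $\Delta$ will always denote an $I=0$ quantity minus its $I=1$ counterpart. In particular,
\begin{equation}
\Delta\Pi(Q^2)=m_q^2\int d^4x\,e^{iQ\cdot x}\langle\bar uu(x)\,\bar dd(0)\rangle_c\ .
\label{DPi}
\end{equation}

In a given gauge field the quark propagator is $S=(D+m_q)^{-1}$, where the Dirac operator $D$ is anti-Hermitian and anticommutes with $\gamma_5$.\footnote{For overlap fermions \cite{overlap} at lattice spacing $a$, these properties hold for $D=D_{ov}(1-aD_{ov}/2)^{-1}$, which gives the propagator of the chirally covariant quark fields.}
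The part of $S$ which commutes with $\gamma_5$ is therefore a non-negative Hermitian operator:
\begin{equation}
E=\frac{m_q}{m_q^2+D^\dagger D}\ge0\ .
\label{E}
\end{equation}
Because $u$ and $d$ are different flavours, the only Wick contraction in (\ref{DPi}) consists of two closed loops. Each loop gives minus the real quantity $e(x)=\tr E(x,x)$. In a volume $V$ we then have
\begin{equation}
\Delta\Pi(Q^2)=\frac{m_q^2}{V}\left\langle\left|\int d^4x\,e^{iQ\cdot x}\left[e(x)-\langle e\rangle\right]\right|^2\right\rangle\ge0\ .
\label{positive}
\end{equation}

No contact term spoils (\ref{positive}) in the continuum limit. By power counting such a term could only multiply the unit operator. This is forbidden in perturbation theory, which conserves the chiralities of massless $u$ and $d$ quarks separately. Instantons of cutoff size $a$ evade the selection rule, but up to logarithms they contribute at most $a^{-2}(a\Lambda)^b\to0$, where
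\begin{equation}
b=11-\tfrac23n_f\ge7\ .
\end{equation}

Equation (\ref{positive}) is a simple extension of the argument in \cite{Mous00} to nonzero momentum. It still allows every term in the OPE of $\Delta\Pi$ to vanish. The next two sections exclude that possibility.

\section{Field-Theoretical Content of the Isospin Splitting}\label{ope_sec}
We decompose each scalar density in (\ref{DPi}) with the chiral projectors $P_\pm$. By the selection rule just mentioned, every operator with a perturbative Wilson coefficient contains all four fields $\bar u,u,\bar d,d$, with the chiralities they have in the original product. The expansion therefore begins at dimension six. Direct instantons of size $|x|$ add terms of order at most $|x|^{-6}(\Lambda|x|)^b$, up to logarithms. Since $b>6$, these vanish as a power of $|x|$, as do the contributions of higher-dimensional operators.

Consider first the product of two densities with the same projector $P$. There are four Lorentz-scalar, colour-singlet condensates:
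\begin{align}
U_1&=\langle\bar uPu\;\bar dPd\rangle\ ,&
U_2&=\langle\bar uP\sigma_i\lambda^au\;\bar dP\sigma_i\lambda^ad\rangle\ ,\nonumber\\
U_3&=\langle\bar uP\lambda^au\;\bar dP\lambda^ad\rangle\ ,&
U_4&=\langle\bar uP\sigma_iu\;\bar dP\sigma_id\rangle\ .
\label{U}
\end{align}
The $\lambda^a$ are Gell-Mann matrices, and the Pauli matrices $\sigma_i$ act on the two spinor components selected by $P$. By parity, the $U_k$ are the same for $P_+$ and $P_-$. We normalize them by
\begin{equation}
w_k(\mu)=4U_k(\mu)/\Sigma^2(\mu)\ ,
\label{w}
\end{equation}
so that vacuum saturation corresponds to $w=(1,0,0,0)$.

The mixing of these operators is known \cite{NT,BMU}. Ref.~\cite{BMU} uses the colour-crossed and colour-singlet forms of $P\otimes P$, denoted $Q_1$ and $Q_2$. The same forms of $\hat\sigma_{\mu\nu}P\otimes\hat\sigma_{\mu\nu}P$, with $\hat\sigma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, are denoted $Q_3$ and $Q_4$. Penguin diagrams vanish in this sector. For three colours, eq.~(3.8) of \cite{BMU} gives
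\begin{equation}
\mu\frac{dQ_j}{d\mu}=-\frac{\alpha_s}{4\pi}\sum_k\left[\gamma_{jk}+{\cal O}(\alpha_s)\right]Q_k\ ,\qquad
\gamma=\begin{pmatrix}2&-6&7/6&1/2\\0&-16&1&-1/3\\56&24&-38/3&6\\48&-16&0&16/3\end{pmatrix}.
\label{BMU}
\end{equation}
Colour exchange equals $\frac13+\frac12\lambda^a\otimes\lambda^a$, and $\hat\sigma_{\mu\nu}P\otimes\hat\sigma_{\mu\nu}P=-4\,P\sigma_i\otimes P\sigma_i$. Hence
\begin{equation}
\langle Q_1\rangle=\tfrac13U_1+\tfrac12U_3\,,\quad
\langle Q_2\rangle=U_1\,,\quad
\langle Q_3\rangle=-2U_2-\tfrac43U_4\,,\quad
\langle Q_4\rangle=-4U_4\,.
\label{basis}
\end{equation}
Substituting (\ref{basis}) into (\ref{BMU}) and using $\mu\,d\Sigma/d\mu=8(\alpha_s/4\pi)\Sigma$ at one loop, we find
\begin{equation}
\mu\frac{dw}{d\mu}=\frac{\alpha_s}{4\pi}\left[B+{\cal O}(\alpha_s)\right]w\ ,\qquad
B=\begin{pmatrix}0&2&0&0\\64/3&-10/3&10&0\\0&10/3&-18&64/9\\0&0&6&-64/3\end{pmatrix}.
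\label{RG}
\end{equation}

The first row of $B$ determines the Wilson coefficient we need. At tree level $\langle\bar uPu(x)\,\bar dPd(0)\rangle=U_1$. This product of separated currents depends on $\mu$ in the same way as $\Sigma^2$, so the additional running of $U_1$ must be cancelled by a logarithm:
\begin{equation}
\langle\bar uPu(x)\,\bar dPd(0)\rangle={\rm constant}-\frac{\alpha_s}{2\pi}\,U_2\ln(\mu|x|)+{\cal O}(\alpha_s^2)\ .
\label{xope}
\end{equation}
The constant does not contribute at $Q\ne0$, and the Fourier transform of $-\ln|x|$ is $8\pi^2/Q^4$. Each choice of $P$ thus contributes $4\pi m_q^2\alpha_sU_2/Q^4$ to $\Delta\Pi$.

For opposite projectors there are only two operators, colour-crossed and colour-singlet. In that order, their one-loop matrix has rows $(2,-6)$ and $(0,-16)$ [eq.~(3.6) of \cite{BMU}]. The colour-singlet operator runs exactly like $\Sigma^2$ at one loop, so the analogue of (\ref{xope}) has no logarithm at order $\alpha_s$. The analogue of $B$ has eigenvalues $0$ and $-18$. By the theorem quoted in Section \ref{holder_sec}, both condensates remain bounded in units of $\Sigma^2$ as $\mu\to\infty$.

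Adding the four chirality combinations and setting $\mu=|Q|$, we obtain
\begin{equation}
\Delta\Pi(Q^2)=\frac{2\pi\mqq^2}{Q^4}\left[\alpha_sw_2+{\cal O}(\alpha_s^2)\left(1+\|w\|\right)\right]_{\mu=|Q|}\ .
\label{ope}
\end{equation}

The normalization can be checked against the dimension-six term $\pi m_q^2\langle{\cal O}_6\rangle/Q^4$ quoted in \cite{Shi}. With $\sigma_{\mu\nu}=i\hat\sigma_{\mu\nu}$, its tensor part is
\begin{equation}
{\cal T}_I=\frac{\alpha_s}{4}\left\langle\left[\bar u\sigma_{\mu\nu}\lambda^au+(-1)^I\,\bar d\sigma_{\mu\nu}\lambda^ad\right]^2\right\rangle .
\label{T}
\end{equation}
We have restored the isospin-dependent sign, which is immaterial under vacuum saturation. It follows that $\Delta\langle{\cal O}_6\rangle=8\alpha_sU_2=2\alpha_sw_2\Sigma^2$, in agreement with (\ref{ope}).

\section{H\"older Inequality Constraints on the Four-Quark Condensates}\label{holder_sec}
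Inequalities between bare condensates need not survive renormalization. We avoid this difficulty with the gradient flow \cite{flow}, which replaces the quark fields by
\begin{equation}
q_t=K_tq\ ,\qquad\bar q_t=\bar qK_t^\dagger\ .
\end{equation}
Here $K_t$ is a gauge-covariant smoothing kernel of range $\sim\sqrt t$, which acts trivially on spin and flavour. For $t>0$, local products of flowed fields need no renormalization beyond one multiplicative factor for each quark field. As $t\to0$ they have a short-distance expansion in ordinary local operators \cite{flow}.

Let $w_k^t$ be the ratios (\ref{w}) formed entirely from flowed fields. The renormalization factors cancel in these ratios. For each gauge field we define
\begin{equation}
M=\left(K_tPEPK_t^\dagger\right)(x,x)\ ,
\end{equation}
which by (\ref{E}) is a non-negative Hermitian $6\times6$ matrix in spin and colour. The flowed quark condensate is $2\langle\tr M\rangle$. The operators (\ref{U}) again admit only the contraction into two closed loops, so that
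\begin{equation}
w_k^t=\frac{\sum_\Gamma\left\langle(\tr\Gamma M)^2\right\rangle}{\langle\tr M\rangle^2}\ ,
\label{squares}
\end{equation}
where $\Gamma$ runs over $\{1\}$, $\{\sigma_i\lambda^a\}$, $\{\lambda^a\}$ and $\{\sigma_i\}$ for $k=1,2,3,4$ respectively. All the traces are real. The H\"older inequality with equal exponents gives $\langle\tr M\rangle^2\le\langle(\tr M)^2\rangle$, and therefore
\begin{equation}
w_1^t\ge1\ ,\qquad w_2^t,\ w_3^t,\ w_4^t\ge0\qquad{\rm for\ all}\ t>0\ .
\label{holder}
\end{equation}
These inequalities hold at every value of the cutoff, and hence in the continuum.

The flow preserves chirality, so its small-$t$ expansion obeys the selection rule and instanton power counting of Section \ref{ope_sec}. Since $\Sigma\ne0$, we can expand numerator and denominator to obtain
\begin{equation}
w^t=\left[1+{\cal O}(\alpha_s)\right]w(\mu)+o(1)\ ,\qquad\mu=t^{-1/2}\to\infty\ ,
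\label{match}
\end{equation}
where ${\cal O}(\alpha_s)$ stands for a matrix and $o(1)$ for power corrections.

We now compare (\ref{holder}) with the solutions of (\ref{RG}). The characteristic polynomial of $B$ factorizes as
\begin{equation}
p(\ell)=\det(\ell-B)=\left(\ell^2+\tfrac{28}{3}\ell-\tfrac{256}{3}\right)\left(\ell^2+\tfrac{100}{3}\ell+\tfrac{512}{3}\right),
\end{equation}
with roots
\begin{align}
\ell_1&=\tfrac23\left(\sqrt{241}-7\right)\approx5.683\ ,&\ell_2&=\ell_1-12\ ,\nonumber\\
\ell_3&=-\tfrac23\left(\sqrt{241}+7\right)\approx-15.016\ ,&\ell_4&=\ell_3-12\ .
\label{roots}
\end{align}
The essential point is that {\em one root is positive and the other three are strictly negative}. No combination of the $U_k$ runs like $\Sigma^2$. The eigenvector belonging to $\ell_1$ is
\begin{equation}
v=\left(1,\ \frac{14-10r}{3},\ 2r-\frac23,\ 2r-1\right),\qquad r=\frac{21-\sqrt{241}}{10}\approx0.548\ .
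\label{v}
\end{equation}
All its components are positive, and $v_2=\ell_1/2$.

In the variable $y=\ln(1/\alpha_s)/2b$, eq.~(\ref{RG}) becomes $dw/dy=[B+N(y)]w$, where $N(y)={\cal O}(e^{-2by})$ contains the higher-loop terms. Levinson's theorem \cite{Levinson} states that if $B$ has distinct real eigenvalues $\ell_j$, with eigenvectors $v^{(j)}$, and if $\int^\infty\|N\|\,dy<\infty$, then there is a basis of solutions of the form $e^{\ell_jy}[v^{(j)}+o(1)]$. By (\ref{roots}), three of these solutions tend to zero. Consequently there is an RG-invariant constant $c$ such that
\begin{equation}
w(\mu)=c\,\alpha_s^{-\nu}(\mu)\left[v+o(1)\right]+o(1)\ ,\qquad
\nu=\frac{\ell_1}{2b}=\frac{\sqrt{241}-7}{33-2n_f}\ .
\label{asym}
\end{equation}

If $c=0$, then (\ref{match}) and (\ref{asym}) give $w_1^t\to0$ as $t\to0$. If $c<0$, they give $w_1^t\to-\infty$. Both contradict (\ref{holder}), and so
\begin{equation}
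c>0\ .
\end{equation}
Substitution of (\ref{asym}) into (\ref{ope}) now gives our main result. {\em Under assumptions (A)--(C), as $|Q^2|\to\infty$ with $|\arg Q^2|\le3\pi/4$,}
\begin{equation}
\boxed{\ \Pi_0(Q^2)-\Pi_1(Q^2)=C\,\mqq^2\,\frac{\alpha_s^{1-\nu}(|Q|)}{Q^4}\left[1+o(1)\right],\qquad C=\pi\ell_1c>0\ .\ }
\label{main}
\end{equation}
For three flavours $\nu\approx0.316$, and $0<\nu<1$ for every $n_f\le6$. Higher-loop corrections affect the value of $C$ and the approach to the limit, but cannot change the sign or the exponent.

\section{Phenomenological Analysis of the Sum-Rules}\label{phen_sec}
\subsection{Laplace Sum-Rules}\label{lap_sec}
The Laplace sum-rules before continuum subtraction are
\begin{equation}
R_k^{(I)}(\tau)=\int_0^\infty s^ke^{-s\tau}\rho_I(s)\,ds=\frac{1}{2\pi i}\int_H(-z)^ke^{z\tau}\,\Pi_I(z)\,dz\ .
\end{equation}
The contour $H$ comes in from infinity along $\arg z=-3\pi/4$, follows the arc $|z|=1/\tau$ counterclockwise, and leaves along $\arg z=3\pi/4$. Thus (\ref{main}) applies on all of $H$ when $\tau$ is small.

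We rescale $z=\zeta/\tau$. On $H$, the ratio $\alpha_s(|z|^{1/2})/\alpha_s(\tau^{-1/2})$ is at most one, and it tends to one at fixed $\zeta$. The factor $e^\zeta$ decays exponentially along both rays. Dominated convergence then gives, as $\tau\to0$,
\begin{align}
\Delta R_0(\tau)&=C\mqq^2\,\tau\,\alpha_s^{1-\nu}(\tau^{-1/2})\left[1+o(1)\right],\label{R0}\\
\Delta R_1(\tau)&=-C\mqq^2\,\alpha_s^{1-\nu}(\tau^{-1/2})\left[1+o(1)\right].\label{R1}
\end{align}
The isoscalar channel has the larger $R_0$ and the smaller $R_1$. Hence the usual mass-squared estimators satisfy
\begin{equation}
\frac{R_1^{(0)}(\tau)}{R_0^{(0)}(\tau)}<\frac{R_1^{(1)}(\tau)}{R_0^{(1)}(\tau)}\qquad\mbox{for all sufficiently small $\tau$.}
\label{order}
\end{equation}
The inequality persists if any common continuum is subtracted from the two channels, provided the sum-rules remain positive. This is the ordering obtained in \cite{EFSS,Shi} from the instanton liquid.

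Since $\nu<1$, both (\ref{R0}) and (\ref{R1}) vanish as $\tau\to0$, which gives two superconvergence relations:
\begin{equation}
\lim_{\tau\to0}\int_0^\infty s^ke^{-s\tau}\,\Delta\rho(s)\,ds=0\ ,\qquad k=0,1\ .
\label{wsr}
\end{equation}
The case $k=0$ is the counterpart of the sum-rule in \cite{Mous00}.

\subsection{Isospin Dependence of the Continuum}\label{cont_sec}
For $0<\tau'<\tau$ and $0<\epsilon\le1$ we have $0\le e^{-s\tau'}-e^{-s\tau}\le(s\tau)^\epsilon$. It follows that
\begin{equation}
\Delta R_1(\tau')-\Delta R_1(\tau)\le\tau^\epsilon\int_0^\infty s^{1+\epsilon}\max\left[\Delta\rho(s),0\right]ds\ .
\end{equation}
As $\tau'\to0$ the left-hand side tends to $-\Delta R_1(\tau)$. By (\ref{R1}) this is positive at small $\tau$ and vanishes more slowly than any power of $\tau$. The integral on the right must therefore diverge:
\begin{equation}
\int_0^\infty s^{1+\epsilon}\max\left[\rho_0(s)-\rho_1(s),\,0\right]ds=\infty\qquad\mbox{for every $\epsilon>0$.}
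\label{cont}
\end{equation}
Thus the isoscalar spectral function exceeds the isovector one at arbitrarily high energies, and {\em there is no threshold above which the two continua coincide}. An isospin-dependent continuum, which the numerical inequality analysis of \cite{Shi} favoured within a model, is required by QCD.

The particular continuum proposed in \cite{Shi} cannot be the whole effect. Instantons of fixed size $\rho_c$ give a $\Delta R_0$ which falls like $e^{-\rho_c^2/\tau}$ at small $\tau$, up to powers. The small-size tail of the semiclassical distribution is suppressed relative to (\ref{R0}) by at least $\tau^{(b-6)/2}$, up to logarithms.

\subsection{Comparison with Instantons and Vacuum Saturation}\label{inst_sec}
Although no instanton ensemble entered the derivation, the solution (\ref{asym}) shares three features with one.

First, consider the pseudoscalar currents $m_q(\bar ui\gamma_5u\mp\bar di\gamma_5d)/2$, with correlators $\Pi_\pi$ and $\Pi_\eta$. The difference $\Pi_\pi-\Pi_\eta$ is obtained from $\Delta\Pi$ by reversing the sign of the opposite-projector terms, which are subleading in (\ref{ope}). Hence
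\begin{equation}
\lim_{Q^2\to\infty}\frac{\Pi_0-\Pi_1}{\Pi_\pi-\Pi_\eta}=1\ ,
\end{equation}
as for the 't~Hooft interaction \cite{tHooft,SS}.

Second, the tensor condensates (\ref{T}) of the two channels become equal and opposite. Wick contraction gives ${\cal T}_1=-\alpha_s\Sigma^2\tilde w$ and ${\cal T}_0=\alpha_s\Sigma^2(2w_2-\tilde w)$. Here $\tilde w$ is formed like $w_2$ in (\ref{squares}), but with $\tr(\Gamma M\Gamma M)$ in place of $(\tr\Gamma M)^2$. Expanding $M$ in the matrices $\Gamma$, and using
\begin{equation}
\sigma_i\sigma_i=3\ ,\quad\sigma_i\sigma_j\sigma_i=-\sigma_j\ ,\quad\lambda^a\lambda^a=\tfrac{16}{3}\ ,\quad\lambda^a\lambda^c\lambda^a=-\tfrac23\lambda^c\ ,
\end{equation}
we obtain the Fierz relation
\begin{equation}
\tilde w=\tfrac83w_1+\tfrac16w_2-\tfrac12w_3-\tfrac89w_4\ .
\end{equation}
On the eigenvector (\ref{v}) the right-hand side equals $(14-10r)/3=v_2$, so that ${\cal T}_0/{\cal T}_1\to-1$ with ${\cal T}_0>0$. Vacuum saturation instead gives ${\cal T}_0={\cal T}_1=-\frac83\alpha_s\Sigma^2$. At high scales it has the wrong sign in the isoscalar channel, which a common positive factor $f_{vs}$ \cite{Shi,CP} cannot repair.

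Third, colour and spin become almost maximally correlated. For $\tr M=1$, the quantity $\sum_{i,a}(\tr\sigma_i\lambda^aM)^2$ is convex in $M$, so its maximum is attained at rank one. Let $X_s$ and $X_c$ denote spin and colour exchange. Using $\sigma_i\lambda^a\otimes\sigma_i\lambda^a=(2X_s-1)(2X_c-\frac23)$, its value at rank one is $(14-10r')/3$, where $r'\in[\frac12,1]$ is the trace of the square of the reduced spin matrix. Therefore
\begin{equation}
0\le w_2^t/w_1^t\le3\ .
\end{equation}
Vacuum saturation lies at the lower end of this range. The zero mode of an isolated instanton has $r'=\frac12$ and lies at the upper end. By (\ref{asym}), the short-distance limit in QCD is $(\sqrt{241}-7)/3\approx2.84$.

\subsection{Leading-Logarithm Bound on the Magnitude}\label{ll_sec}
We now adopt the approximation usually made for dimension-six terms. We suppose that at and above some scale $\mu_0$, the corrections in (\ref{match}) and the higher-loop terms in (\ref{RG}) can be neglected. Then $w(\mu_0)$ satisfies (\ref{holder}), and
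\begin{equation}
w(\mu)=\xi^{B/2b}\,w(\mu_0)\ ,\qquad\xi=\alpha_s(\mu_0)/\alpha_s(\mu)\ge1\ .
\end{equation}
Since $B+\frac{64}{3}$ has no negative entries, neither does $\xi^{B/2b}$. Every component of $w(\mu)$ is therefore smallest when $w(\mu_0)=(1,0,0,0)$. Evaluating the matrix power from the residues of $(\ell-B)^{-1}$, we find
\begin{equation}
w_2(\mu)\ge\sum_{j=1}^4a_j\,\xi^{\ell_j/2b}\ ,\qquad
a_j=\frac{64}{3}\,\frac{(\ell_j+18)(\ell_j+\frac{64}{3})-\frac{128}{3}}{p'(\ell_j)}\ .
\label{ll}
\end{equation}
This is the best bound that follows from (\ref{holder}), because vacuum saturation at $\mu_0$ attains it.

The residues are $a_j\approx(1.5685,\,-1.3108,\,-0.2352,\,-0.0225)$, and their sum is zero. Replacing $\ell_3$ and $\ell_4$ by $\ell_2=\ell_1-12$ can only decrease (\ref{ll}), so
\begin{equation}
\Delta\langle{\cal O}_6\rangle\ge3.13\,\xi^\nu\left(1-\xi^{-6/b}\right)\alpha_s\Sigma^2\ ,\qquad C\ge9.8\,\alpha_s^\nu(\mu_0)\ .
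\label{bound}
\end{equation}
For $n_f=3$ and $\xi=1.5$, the difference between the channels is at least a quarter of the full vacuum-saturation magnitude $\frac{88}{27}\alpha_s\Sigma^2$. This is only a floor, and near $1\,{\rm GeV}$ it lies well below the splitting produced by the instanton liquid.

\subsection{Width-Independent Bound on the Mass Splitting}\label{mass_sec}
The mass bounds of \cite{Shi} assume a single resonance in each channel. Suppose instead only that $\Delta\rho$ does not change sign above some $s_1$. By (\ref{cont}), $\Delta\rho$ is then non-negative and not identically zero above $s_1$. Monotone convergence turns (\ref{wsr}) into ordinary integrals, from which
\begin{equation}
\int_0^{s_1}\Delta\rho\,ds<0\ ,\qquad
\int_0^{s_1}(s_1-s)\,\Delta\rho\,ds=\int_{s_1}^\infty(s-s_1)\,\Delta\rho\,ds>0\ .
\label{fesr}
\end{equation}
For any isoscalar threshold $s_0\le s_1$, we define strengths and mean-square masses by the finite-energy sum-rules
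\begin{equation}
g_I=\int_0^{s_I}\rho_I\,ds\ ,\qquad g_IM_I^2=\int_0^{s_I}s\,\rho_I\,ds\ .
\end{equation}
The first relation in (\ref{fesr}) shows that the isoscalar strength between $s_0$ and $s_1$ is less than $g_1-g_0$, and in particular that $g_0<g_1$. The second relation then gives
\begin{equation}
g_1(s_1-M_1^2)<\int_0^{s_1}(s_1-s)\,\rho_0\,ds\le g_0(s_1-M_0^2)+(g_1-g_0)(s_1-s_0)\ ,
\end{equation}
or equivalently
\begin{equation}
M_1^2-M_0^2>\left(1-\frac{g_0}{g_1}\right)\left(s_0-M_0^2\right)\ge0\ .
\label{mass}
\end{equation}
This holds for any number of resonances of any shape, and contains no instanton parameters.

To indicate its strength, we insert the central values $M_0=1.00\,{\rm GeV}$, $s_0=3.7\,{\rm GeV^2}$ and $g_0/g_1=0.08/0.17$ from Table 2 of \cite{Shi}. The resulting lower limit on $M_1$ is about $1.56\,{\rm GeV}$. Ref.~\cite{Shi} obtained the fitted value $1.55\pm0.11\,{\rm GeV}$ and the single-resonance bound $1.36\,{\rm GeV}$. This comparison is only illustrative, because the inputs come from a fit whose continuum oscillates in sign.

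\section{Conclusions}\label{conc_sec}
We have combined H\"older inequalities for the gauge-field measure with the RG evolution of four-quark condensates. The inequalities require $U_1$ to keep pace with the square of the quark condensate, and only one RG eigenvector can do so. Its coefficient is therefore strictly positive, and it controls the short-distance difference (\ref{main}) between the two scalar channels.

Three features which refs.~\cite{EFSS,Shi} drew from the instanton liquid thus follow from assumptions (A)--(C) alone: the existence and sign of the isospin splitting, the ordering (\ref{order}) of the sum-rule masses at small $\tau$, and the isospin dependence (\ref{cont}) of the continuum. The leading short-distance term is absent from those analyses, and the commonly used equality of the $I=0$ and $I=1$ OPEs fails at dimension six.

The bounds (\ref{bound}) and (\ref{mass}) depend on the additional hypotheses stated with them. We have not determined the value of $C$, to which instantons of hadronic size may well contribute, nor the $n\bar n$ content of the $\sigma$ or $a_0(980)$. The ratios (\ref{squares}) are finite gradient-flow observables, so a lattice calculation could determine $C$ and supply the isospin-dependent condensate for future sum-rule analyses.

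\end{document}
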